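\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\conv}{\textup{conv}}

\begin{document}

\title[An elementary bound for the isotropy constant of polytopes]
{An elementary bound for the isotropy constant of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that a $d$-dimensional polytope with $n$ vertices has isotropy constant at most $\sqrt{2n/d}$.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain's slicing problem, now solved, asked for a bound on the isotropy constant that holds for all convex bodies in all dimensions. This note concerns polytopes with few vertices. We show that for them such a bound follows from a change of variables and the Gram--Schmidt process.\medskip

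M.~Junge \cite{J} obtained the estimate $C\log n$ for symmetric polytopes with $2n$ vertices. Another proof was given by E.~Milman \cite{M}, and D.~Alonso-Guti\'errez \cite{A} removed the assumption of symmetry. These estimates are unbounded when $n$ is proportional to the dimension. That range is covered by the theorem of D.~Alonso-Guti\'errez, J.~Bastero, J.~Bernu\'es and P.~Wolff \cite{ABBW}: a $d$-dimensional polytope $K$ with $n$ vertices satisfies $L_K\le C\sqrt{n/d}$. They represent $K$ as a projection of a regular simplex and, through a study of normal cones going back to U.~Betke \cite{Be}, tile it by projections of faces. The tiling controls the second moment. The volume is controlled by the Rogers--Shephard inequality and a comparison with a Euclidean ball.\medskip

That theorem is now also a consequence of the general bound $L_K\le C$, proved by B.~Klartag and J.~Lehec \cite{KL1} using an estimate of Q.~Guan \cite{G}. The sharp form has been announced in \cite{O}. Two short proofs of the general bound have recently appeared, and both draw on substantial analysis. The one in \cite{KL2} combines a strong thin-shell inequality with stochastic localization. The one by C.~Kipp and E.~Milman \cite{KM} differentiates the Monge--Amp\`ere equation of a Brenier map, and relies on the regularity of that map and on Caffarelli's contraction theorem.\medskip

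We prove the theorem of \cite{ABBW}, for all $n>d\ge1$ and with no symmetry assumption, in the explicit form (Theorem~\ref{main})
$$
L_K\le\sqrt{\frac{2n}{d}}.
$$
The contribution is the proof. It uses nothing about the faces of $K$, needs no tiling or triangulation, and quotes no volume inequality. From the theory of convex bodies it takes only the definition of $L_K$.\medskip

The note is arranged as follows. Section 2 bounds an integral over a polytope by integrals over copies of it shrunk towards the vertices (Proposition~\ref{tool}). In Section 3 we deduce that, when the covariance matrix is the identity, every proper subspace is far from some vertex (Lemma~\ref{far}). Choosing such vertices one after another gives a large simplex inside $K$, and this proves the theorem. Section 4 is a supplement. It shows that the same argument, together with Borell's lemma, gives $L_K\le C\log(4n/d)$, which contains the logarithmic estimates above as well.\medskip

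Several ingredients have classical sources. Estimating a quadratic form $\langle Tx,x\rangle$ by letting one of its two arguments run over the extreme points is the starting point of Bourgain's argument \cite{Bou}; compare \cite{M,A}. Here each vertex keeps its barycentric weight, whose mean is less than $1/d$, and this is what replaces $n$ by $n/d$. Integration along rays issuing from a point of the body is used in \cite{KLS} to bound the circumradius from above. The successive choice of far points is the familiar device of the Dvoretzky--Rogers lemma \cite{DR}.\medskip

For a convex body $K\subset\R^d$, we always denote by $X$ a random vector uniformly distributed in $K$. The \emph{isotropy constant} of $K$ is the affine invariant
$$
L_K=\frac{(\det \textup{Cov}\,X)^{1/(2d)}}{\Vol_d(K)^{1/d}}.
$$
If $K$ has volume one, barycenter at the origin and scalar inertia matrix, this is the usual formula $L_K^2=\int_K\langle x,\theta\rangle^2\,dx$, $|\theta|=1$. We call $K$ \emph{normalized} if
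\begin{equation}\label{normalized}
\Ex X=0\qquad\text{and}\qquad \Ex\langle X,\theta\rangle^2=|\theta|^2\quad\text{for all }\theta\in\R^d.
\end{equation}
The map $x\mapsto(\textup{Cov}\,X)^{-1/2}(x-\Ex X)$ takes any convex body to a normalized one. A normalized body contains the origin and satisfies $L_K=\Vol_d(K)^{-1/d}$.

We write $P_F$ for the orthogonal projection onto a linear subspace $F$. The letters $c$ and $C$ stand for positive numerical constants.

\section{Homothetic copies of polytopes}

From now on $K=\conv\{v_1,\dots,v_n\}\subset\R^d$ has non-empty interior, so that $n>d$. A point that gives weight more than $t$ to the vertex $v_i$ lies in the homothetic copy
$$
K_{i,t}=tv_i+(1-t)K\subseteq K,\qquad 0\le t\le 1.
$$
Integrating this observation gives the following inequality.

\begin{proposition}\label{tool}
Let $f\colon K\times K\to[0,\infty)$ be continuous, and convex in its first variable. Then
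$$
\Ex f(X,X)\le\sum_{i=1}^n\int_0^1(1-t)^d\;\Ex f\big(v_i,\,tv_i+(1-t)X\big)\,dt.
$$
\end{proposition}

\begin{proof}
Fix $x\in K$ and write it, in any way, as a convex combination $x=\sum_i\lambda_iv_i$. If $0\le t<\lambda_i$, then $(x-tv_i)/(1-t)$ is again a convex combination of the vertices, so $x\in K_{i,t}$. Hence $\lambda_i\le\int_0^1\mathbf 1_{K_{i,t}}(x)\,dt$, and
$$
f(x,x)\le\sum_{i=1}^n\lambda_i f(v_i,x)\le\sum_{i=1}^n\int_0^1\mathbf 1_{K_{i,t}}(x)f(v_i,x)\,dt.
$$
The two outer expressions do not involve the $\lambda_i$. Integrating them over $K$,
$$
\int_K f(x,x)\,dx\le\sum_{i=1}^n\int_0^1\int_{K_{i,t}}f(v_i,x)\,dx\,dt.
$$
Substitute $x=tv_i+(1-t)y$, $y\in K$, with Jacobian $(1-t)^d$, and divide by $\Vol_d(K)$.
\end{proof}

\section{Isotropy constant of polytopes}

We first apply Proposition~\ref{tool} to find a vertex with a long projection onto a given subspace.

\begin{lemma}\label{far}
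Let $K$ be normalized and let $F\subseteq\R^d$ be a subspace of dimension $k\ge1$. Then
$$
R:=\max_{1\le i\le n}|P_Fv_i|\ge k\sqrt{\frac{d}{2n}}.
$$
\end{lemma}

\begin{proof}
Take $f(v,x)=\langle P_Fv,x\rangle^2$. By the Cauchy--Schwarz inequality and (\ref{normalized}),
$$
\Ex f(X,X)=\Ex|P_FX|^4\ge\big(\Ex|P_FX|^2\big)^2=k^2.
$$
Again by (\ref{normalized}), for $0\le t\le 1$,
\[\begin{split}
\Ex f\big(v_i,\,tv_i+(1-t)X\big)&=\Ex\big(t|P_Fv_i|^2+(1-t)\langle P_Fv_i,X\rangle\big)^2\\
&=t^2|P_Fv_i|^4+(1-t)^2|P_Fv_i|^2\le t^2R^4+R^2.
\end{split}\]
Since $(1-t)^d\le e^{-td}$, Proposition~\ref{tool} gives
$$
k^2\le n\int_0^\infty e^{-td}\,(t^2R^4+R^2)\,dt=\frac nd\,R^2\Big(\frac{2R^2}{d^2}+1\Big).
$$
If $2R^2\le d^2$, this yields $k^2\le 2nR^2/d$, as claimed. If $2R^2>d^2$, the claim is immediate, because $k^2\le d^2<2R^2\le 2nR^2/d$.
\end{proof}

\begin{theorem}\label{main}
Every $d$-dimensional polytope $K$ with $n$ vertices satisfies
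$$
L_K\le\sqrt{\frac{2n}{d}}.
$$
\end{theorem}

\begin{proof}
We may assume that $K$ is normalized. Put $\alpha=\sqrt{d/(2n)}$. We choose linearly independent vertices $w_1,\dots,w_d$ in turn. Once $w_1,\dots,w_{j-1}$ are chosen, the subspace $F_j=\{w_1,\dots,w_{j-1}\}^\perp$ has dimension $d-j+1$ (here $F_1=\R^d$), and Lemma~\ref{far} provides a vertex $w_j$ with
$$
|P_{F_j}w_j|\ge(d-j+1)\,\alpha>0.
$$
The vectors $P_{F_j}w_j$ are the Gram--Schmidt orthogonalization of the $w_j$. As $K$ contains the simplex $\conv\{0,w_1,\dots,w_d\}$,
$$
\Vol_d(K)\ge\frac{|\det(w_1,\dots,w_d)|}{d!}=\frac1{d!}\prod_{j=1}^d|P_{F_j}w_j|\ge\alpha^d.
$$
Therefore $L_K=\Vol_d(K)^{-1/d}\le1/\alpha$.
\end{proof}

In \cite{ABBW} the result is also stated for projections of the unit ball $B_1^n$ of $\ell_1^n$ and of the regular simplex $S_n\subset\R^n$. These projections have at most $2n$ vertices, so that form follows too.

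\begin{corollary}
If $F\subseteq\R^n$ is a subspace of dimension $d\ge1$, then
$$
L_{P_FB_1^n},\ L_{P_FS_n}\le2\sqrt{\frac nd}.
$$
\end{corollary}

\section{A logarithmic estimate}

Replacing the square in the proof of Lemma~\ref{far} by an exponential improves the dependence on $n/d$. For this, and only for this, we quote a standard consequence of Borell's lemma (\cite{Bor}; see \cite[Section 2.4]{BGVV}). There is a numerical constant $c\in(0,1/2]$ such that, for every normalized convex body in any dimension,
\begin{equation}\label{borell}
\Ex\, e^{c\langle X,\theta\rangle}\le2\qquad\text{whenever }|\theta|\le1.
\end{equation}

\begin{proposition}
Every $d$-dimensional polytope $K$ with $n$ vertices satisfies
$$
L_K\le\frac1c\,\log\frac{4n}{d}.
$$
\end{proposition}

\begin{proof}
Let $K$, $F$, $k$ and $R$ be as in Lemma~\ref{far}, and put $\alpha=c/\log(4n/d)$. By the proof of Theorem~\ref{main}, it is enough to show that $R\ge k\alpha$. Since $\alpha\le1$ and $k\le d$, we may assume that $R\le d$.

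Take $f(v,x)=\exp\big(c\langle P_Fv,x\rangle/R\big)$. Jensen's inequality gives $\Ex f(X,X)\ge e^{ck/R}$, while (\ref{borell}) with $\theta=(1-t)P_Fv_i/R$ gives
$$
\Ex f\big(v_i,\,tv_i+(1-t)X\big)\le2e^{ctR}\le2e^{td/2}.
$$
By Proposition~\ref{tool},
$$
e^{ck/R}\le2n\int_0^\infty e^{-td/2}\,dt=\frac{4n}{d},
$$
that is, $R\ge k\alpha$.
\end{proof}

\end{document}
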